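\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\HH}{\mathbf H}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ii}{\mathrm i}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title{Fundamental groups of antiholomorphic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the quotient of a compact K\"ahler manifold by an antiholomorphic involution with a fixed point. We prove that every representation of $\pi_1(Y)$ in a reductive Lie group can be deformed into a maximal compact subgroup. In the projective case, $\pi_1(Y)$ has an infinite complex linear quotient only if it acts isometrically on a Euclidean space without a global fixed point. As an application we obtain a closed negatively curved four-manifold such that, on all of its finite covers, flat bundles have vanishing real characteristic classes. No finite cover of it dominates a locally symmetric manifold of noncompact type.
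\end{abstract}

\maketitle

\section{Introduction}

An antiholomorphic involution of a closed Riemann surface either acts freely or fixes some circles. In the second case the quotient has boundary, so its fundamental group is free. The goal of this paper is to show that part of this freeness survives in every dimension.

Let $X$ be a compact connected K\"ahler manifold, and let $G$ be a finite group of holomorphic and antiholomorphic automorphisms of $X$. We call $Y=X/G$ a \emph{real quotient} if some antiholomorphic element of $G$ has a fixed point. When $X$ is a complex surface and $G$ is generated by an antiholomorphic involution, $Y$ is a smooth four-manifold.

Two such four-manifolds were studied recently. Szab\'o \cite{Sz} found a fake quadric covered by $\HH\times\HH$ with a simply connected real quotient. Stipsicz and Szab\'o \cite{SS} showed that the real quotient of the Cartwright--Steger surface has fundamental group $\ZZ$. Both computations use explicit generators and relations. In both, the rigid lattice $\pi_1(X)$ almost disappears in the quotient. Our main theorem says that no noncompact rigid representation survives in any real quotient.

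By a \emph{reductive group} we mean a closed subgroup $H\subset\GL_m(\RR)$ with finitely many components that is invariant under transposition. Then $K=H\cap\mathrm O(m)$ is a maximal compact subgroup. This covers all real and complex reductive algebraic groups.

\begin{theorem}\label{thm1}
Let $Y$ be a real quotient and $H$ a reductive group. Every homomorphism $\pi_1(Y)\to H$ can be joined by a path of homomorphisms to one with image in $K$. In particular, all real characteristic classes of positive degree vanish for flat $H$-bundles over $Y$.
\end{theorem}

For free groups the conclusion is obvious. For free abelian groups, which come from complex tori, it is contained in a theorem of Pettet and Souto \cite{PS}. The fixed point is essential, as the Fuchsian representations of a closed non-orientable surface show.

Theorem~\ref{thm1} reduces the existence of infinite linear quotients to a question about unitary representations.

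\begin{theorem}\label{thm2}
Let $Y$ be a real quotient of a smooth projective variety. The following are equivalent.
\begin{enumerate}
\item Every representation $\pi_1(Y)\to\GL_m(\CC)$, for every $m$, has finite image.
\item $H^1(\pi_1(Y);U)=0$ for every finite-dimensional unitary representation $U$.
\end{enumerate}
In particular \textup{(1)} holds if $\pi_1(Y)$ has Kazhdan's property \textup{(T)}.
\end{theorem}

Projective varieties themselves behave very differently, since many compact Hermitian locally symmetric spaces have infinite linear fundamental groups with property (T). We also get the following restrictions.

\begin{theorem}\label{thm3}
Let $Y$ be a real quotient.
\begin{enumerate}
\item No finite index subgroup of $\pi_1(Y)$ retracts onto the fundamental group of a closed orientable surface of genus at least two.
\item $\pi_1(Y)$ is not a cocompact lattice in a nontrivial connected semisimple Lie group with trivial center and no compact factors.
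\end{enumerate}
Furthermore a closed real hyperbolic manifold of dimension at least three is not homotopy equivalent to any quotient $X/G$, real or not.
\end{theorem}

One might now expect these groups to be built from free, abelian and finite groups. This already fails in dimension four, where the theorems above give negatively curved manifolds with unusual properties.

\begin{theorem}\label{thm4}
There is a compact ball quotient surface $X$ with an antiholomorphic involution $\tau$ such that $Y=X/\tau$ has a metric of negative sectional curvature and the following hold.
\begin{enumerate}
\item On every finite cover of $Y$, flat bundles with reductive structure group have vanishing real characteristic classes. No finite cover of $Y$ has a map of nonzero degree to a closed locally symmetric four-manifold of noncompact type.
\item $\pi_1(Y)$ does not act properly and cocompactly on a $\mathrm{CAT}(0)$ cube complex.
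\item $\pi_1(Y)$ is not isomorphic to a discrete group of isometries of any rank one symmetric space of noncompact type.
\end{enumerate}
\end{theorem}

By contrast, the branched covers of Gromov and Thurston \cite{GT} map with nonzero degree to hyperbolic manifolds.

The proof of Theorem~\ref{thm1} uses two standard ideas: Hitchin's energy function \cite{Hitchin}, and the scaling of the Higgs field by which Simpson \cite{Simpson92} deforms any representation of $\pi_1(X)$ to a variation of Hodge structure. See \cite{Spinaci} for the variation of the energy, and \cite{BS,BGH} for Higgs bundles on manifolds with an antiholomorphic involution. The additional observation here is that the infinitesimal complex gauge transformations that occur are odd under antiholomorphic maps. A single fixed point forces the parallel ones to vanish. This makes the linearized equation invertible, and it also rules out every local minimum of positive energy.

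The metric in Theorem~\ref{thm4} follows the method of \cite{GT} for changing a cone angle inside a wide collar. See \cite{Anderson,Belegradek,Minemyer} for related warped metrics.

\begin{remark}
These results concern fundamental groups and flat bundles. They do not decide whether the homotopy sphere of \cite{Sz} is diffeomorphic to $S^4$, nor do they settle the questions asked there about deformation types.
\end{remark}

\section{Real quotients and harmonic maps}

Let $Y=X/G$ be a real quotient. Let $\tX$ be the universal cover of $X$, and let $\Gamma$ be the group of all lifts of elements of $G$. Put $\varepsilon(\gamma)=1$ if $\gamma$ is holomorphic and $\varepsilon(\gamma)=-1$ otherwise. By averaging we choose a $G$-invariant K\"ahler metric. Its K\"ahler form satisfies $\gamma^*\omega=\varepsilon(\gamma)\omega$.

Armstrong's theorem \cite{Armstrong} gives
$$\pi:=\pi_1(Y)=\Gamma/N,$$
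where $N$ is generated by the elements that have a fixed point in $\tX$. By assumption there are $\gamma_0\in N$ and $x_0\in\tX$ with
\begin{equation}\label{fixed}
\varepsilon(\gamma_0)=-1,\qquad \gamma_0x_0=x_0.
\end{equation}

\begin{lemma}\label{covers}
A connected finite cover of a real quotient is a real quotient.
\end{lemma}

\begin{proof}
The cover is $\Gamma'\backslash\tX$ for a finite index subgroup $\Gamma'\supset N$. It is the quotient of the compact K\"ahler manifold $(\Gamma'\cap\pi_1(X))\backslash\tX$ by a finite group, and $\gamma_0\in\Gamma'$.
\end{proof}

Write the Lie algebra of $H$ as $\kk\oplus\pp$, where $\kk$ consists of skew matrices and $\pp$ of symmetric ones. We use the inner product $\operatorname{tr}(ab^T)$. The symmetric space $S=H/K$ has nonpositive curvature, and the identity component of $H$ acts on it transitively.

A \emph{pair} $(\rho,f)$ consists of a homomorphism $\rho\colon\pi\to H$ and a smooth map $f\colon\tX\to S$ with $f(\gamma x)=\rho(\gamma)f(x)$ for all $\gamma\in\Gamma$. Such a map exists for every $\rho$, by a center of mass construction. A pair gives the principal $K$-bundle
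$$P=\{(x,h)\in\tX\times H:\ f(x)=hK\},\qquad \gamma(x,h)=(\gamma x,\rho(\gamma)h).$$
Since $\rho$ is trivial on $N$, an element that fixes $x$ acts trivially on the fiber $P_x$. The form $h^{-1}dh$ splits as $A+\psi$, where $A$ is a connection on $P$ and $\psi$ is a one-form with values in the associated bundle $\pp_P$. Both are $\Gamma$-invariant, and the $H$-connection $A+\psi$ is flat. The \emph{energy} of the pair is
$$E=\int_X|\psi|^2=\int_X|df|^2.$$

Conversely, let $(A',\psi')$ be $\Gamma$-invariant data on the same bundle $P$ with $A'+\psi'$ flat. Trivialize $P\times_KH$ by parallel transport from $x_0$. Then $\Gamma$ acts through a homomorphism $\rho'$, and the subbundle $P$ gives an equivariant map $f'$. An element with a fixed point acts trivially on one fiber, so it lies in the kernel of $\rho'$. Thus $(\rho',f')$ is again a pair, and it depends continuously on $(A',\psi')$.

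\begin{lemma}\label{minimum}
Let $C$ be a connected component of $\Hom(\pi,H)$. Among the pairs with $\rho\in C$ there is one of least energy. Its map $f$ is harmonic.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(\rho_j,f_j)$, and run the harmonic map heat flow from each $f_j$ for time one. Since $S$ has nonpositive curvature, the flow exists and does not increase the energy. The resulting maps have all derivatives bounded in terms of the initial energy, see \cite{ES,Corlette}. By uniqueness the flow preserves $\Gamma$-equivariance.

After conjugating by the identity component of $H$ we have $f_j(x_0)=K$. Then $\rho_j(\gamma)K=f_j(\gamma x_0)$ stays bounded for each $\gamma$. A subsequence therefore converges smoothly to a pair $(\rho,f)$ of least energy with $\rho\in C$. The heat flow cannot lower its energy, so $f$ is harmonic.
\end{proof}

Write $\psi=\theta+\bar\theta$, with $\theta$ of type $(1,0)$. The bar is ordinary complex conjugation of matrices. Since $\theta$ is symmetric, $\bar\theta$ is also its Hermitian adjoint. Let $\Lambda$ denote contraction with $\omega$. We will use two standard facts. For the first see \cite{Sampson,Corlette} and \cite[Lemma 1.1]{Simpson92}. For the second see \cite[Proposition 3.4]{Simpson88} and \cite[Theorem 1]{Simpson92}.

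\begin{proposition}\label{standard}
\textup{(a)} If $f$ is harmonic, then $F_A$ has type $(1,1)$, $\bar\partial_A\theta=0$ and $[\theta\wedge\theta]=0$. In other words $(\bar\partial_A,\theta)$ makes $P\times_K\CC^m$ a Higgs bundle over $X$.

\textup{(b)} Let $(V,\theta)$ be a Hermitian Higgs bundle with vanishing real Chern classes over a compact K\"ahler manifold, and let $A$ be its Chern connection. If $\Lambda(F_A+[\theta\wedge\theta^*])=0$, then $A+\theta+\theta^*$ is flat.
\end{proposition}

\section{Decreasing the energy}

Fix a pair $(\rho,f)$ with $f$ harmonic. We call a section $u$ of $\kk_P$ \emph{odd} if $\gamma^*u=\varepsilon(\gamma)u$ for all $\gamma\in\Gamma$. Odd sections are invariant under $\pi_1(X)$, so they are sections over the compact manifold $X$.

\begin{lemma}\label{odd}
An odd section with $d_Au=0$ is zero.
\end{lemma}

\begin{proof}
The element $\gamma_0$ of \eqref{fixed} acts trivially on $P_{x_0}$. So $u(x_0)=-u(x_0)$, and a parallel section that vanishes at one point vanishes everywhere.
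\end{proof}

For a real number $t$ and an odd section $u$, put $g=\exp(\ii u)$. Note that $\bar g=g^{-1}$. Define
\begin{equation}\label{family}
\begin{aligned}
A_u&=A-(\bar\partial_Ag)g^{-1}+g^{-1}\partial_Ag,\\
\psi_{t,u}&=t\,g\theta g^{-1}+t\,g^{-1}\bar\theta g.
\end{aligned}
\end{equation}
In each line the last two terms are complex conjugates of each other. So $A_u$ is a connection on $P$, and $\psi_{t,u}$ has values in $\pp_P$. A holomorphic element of $\Gamma$ preserves each of these terms. An antiholomorphic element sends $g$ to $g^{-1}$, $\theta$ to $\bar\theta$ and $\bar\partial_A$ to $\partial_A$, so it exchanges the two terms. Therefore $(A_u,\psi_{t,u})$ is $\Gamma$-invariant.

Set
$$\mu(A,\psi)=\Lambda\bigl(F_A+\tfrac12[\psi\wedge\psi]\bigr),\qquad \Phi(t,u)=\mu(A_u,\psi_{t,u}).$$
The section $\Phi(t,u)$ is odd because $\gamma^*\omega=\varepsilon(\gamma)\omega$. Flatness of $A+\psi$ gives $\Phi(1,0)=0$.

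Since $\bar\partial_{A_u}=g\bar\partial_Ag^{-1}$, the data \eqref{family} define a Hermitian Higgs bundle, isomorphic as a Higgs bundle to $(\bar\partial_A,t\theta)$. Its real Chern classes vanish, as the underlying bundle has a flat connection. Proposition~\ref{standard}(b) now shows that
\begin{equation}\label{flat}
\Phi(t,u)=0\quad\Longrightarrow\quad A_u+\psi_{t,u}\ \text{is flat.}
\end{equation}

To solve this equation we linearize it. For a one-form $\alpha$ put $(J\alpha)(v)=-\alpha(Jv)$, so that $J$ acts on $(1,0)$-forms by $-\ii$. The derivative of \eqref{family} with respect to $u$ at $(1,0)$ is
$$Bu=\bigl(-Jd_Au,\ J[\psi,u]\bigr).$$

\begin{lemma}\label{adjoint}
The derivative of $\mu$ at $(A,\psi)$ is the $L^2$-adjoint $B^*$.
\end{lemma}

\begin{proof}
The derivative sends $(a,\varphi)$ to $\Lambda d_Aa+\Lambda[\psi\wedge\varphi]$. The K\"ahler identities give $\Lambda d_Aa=d_A^*Ja$, so
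$$\langle\Lambda d_Aa,u\rangle_{L^2}=\langle a,-Jd_Au\rangle_{L^2}.$$
In a real orthonormal frame $e_k$ we have $\Lambda[\psi\wedge\varphi]=\sum_k[(J\psi)(e_k),\varphi(e_k)]$. Since $\ad p$ is self-adjoint for $p\in\pp$, this gives
$$\langle\Lambda[\psi\wedge\varphi],u\rangle=\langle\varphi,J[\psi,u]\rangle.$$
Adding the two identities proves the lemma.
\end{proof}

\begin{proposition}\label{descent}
Suppose that $f$ is harmonic and not constant. Then there is a path of pairs $(\rho_t,f_t)$, defined for $t$ near $1$ and equal to $(\rho,f)$ at $t=1$, whose energy satisfies $E'(1)>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{adjoint}, the derivative of $\Phi$ with respect to $u$ at $(1,0)$ is
$$B^*B=d_A^*d_A+\sum_k\bigl(\ad\psi(e_k)\bigr)^2.$$
This is a self-adjoint elliptic operator on $X$ that commutes with $G$. Its kernel consists of parallel sections, so by Lemma~\ref{odd} it is injective on odd sections. It is therefore an isomorphism from the odd sections of class $C^{2,\alpha}$ to those of class $C^{0,\alpha}$.

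The implicit function theorem gives a smooth path $u(t)$ of odd sections with $u(1)=0$ and $\Phi(t,u(t))=0$. Each $u(t)$ is smooth by elliptic regularity. By \eqref{flat} and Section 2, the data $(A_{u(t)},\psi_{t,u(t)})$ give pairs $(\rho_t,f_t)$.

Put $\dot u=u'(1)$. The velocity of these data at $t=1$ is
$$v=(0,\psi)+B\dot u,$$
and differentiating $\Phi(t,u(t))=0$ gives $B^*v=0$. Hence
$$E'(1)=2\langle(0,\psi),v\rangle_{L^2}=2\langle v-B\dot u,v\rangle_{L^2}=2\|v\|_{L^2}^2.$$
Suppose that $v=0$. Its first component gives $d_A\dot u=0$, so $\dot u=0$ by Lemma~\ref{odd}. Its second component then gives $\psi=0$, and $f$ is constant. So $v\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The space $\Hom(\pi,H)$ is a real analytic set, so its components are path-connected. In a given component take the pair of least energy from Lemma~\ref{minimum}. By Proposition~\ref{descent} its map $f$ is constant. Thus $\rho(\pi)$ fixes a point of $S$, and we can conjugate $\rho$ into $K$ by the identity component of $H$.

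The flat bundles along a path of homomorphisms are isomorphic as $H$-bundles. The real characteristic classes of a flat $K$-bundle vanish on $X$ by Chern--Weil theory. They then vanish on $Y$, since $H^*(Y;\RR)$ injects into $H^*(X;\RR)$.
\end{proof}

\section{Lattices and linear representations}

Let $\Gamma^+\subset\Gamma$ and $G^+\subset G$ be the subgroups of holomorphic elements, and let $X^+$ be a resolution of $X/G^+$. We can take $X^+$ K\"ahler, and projective if $X$ is projective. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kollar}. So
\begin{equation}\label{plus}
\pi_1(X^+)=\Gamma^+/N^+,
\end{equation}
where $N^+$ is generated by the holomorphic elements with fixed points. We will also use that a representation with reductive Zariski closure has a closed conjugacy class \cite{Richardson}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
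A nonzero class in $H^1(\pi;U)$ gives an affine action on $U$ with no fixed point. This is a linear representation with infinite image. So (1) implies (2).

Assume (2). For a unitary $\rho$ we have $H^1(\pi;\End\rho)=0$, so its conjugacy class is open in $\Hom(\pi,\GL_m(\CC))$ by \cite{Weil64}. It is also closed, and hence it is a whole component. By Theorem~\ref{thm1} every component is of this form. Thus
\begin{equation}\label{allunitary}
\text{every representation }\pi\to\GL_m(\CC)\text{ is conjugate to a unitary one.}
\end{equation}

It remains to show that an irreducible unitary $\rho$ has finite image. Put $U=\End\rho$. The groups $N$ and $N^+$ are generated by torsion and act trivially on $U$. So
$$H^1(\pi;U)=H^1(X;U)^G,\qquad H^1(X^+;U)=H^1(X;U)^{G^+}.$$
Since $U$ is unitary, the second space has a Hodge decomposition $W^{1,0}\oplus W^{0,1}$. The element $\gamma_0$ acts on it as a complex linear involution that exchanges the two summands. Its invariants form the first space, so
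$$\dim H^1(X^+;U)=2\dim H^1(\pi;U)=0.$$

The map $\pi_1(X^+)\to\pi$ is onto because $\gamma_0\in N$. So $\rho$ gives an irreducible local system on $X^+$. Its determinant has finite order, since $H^1(\pi;\CC)=0$.

Esnault and Groechenig \cite[Theorem 1.1]{EG} proved that an irreducible local system on a smooth projective variety, with determinant of finite order and with $H^1$ of its trace-free endomorphisms equal to zero, is defined over the ring of integers of a number field. We apply this to $\rho$. Its Galois conjugates are again representations of $\pi$, so they are bounded by \eqref{allunitary}. Their direct sum has bounded and discrete image. Hence $\rho(\pi)$ is finite.

Finally, property (T) implies (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that a finite index subgroup $\pi'$ retracts onto a surface group $\pi_1(\Sigma)$. Compose the retraction with a Fuchsian representation in $\PSL_2(\RR)$. By Lemma~\ref{covers} and Theorem~\ref{thm1}, the result deforms into the rotation group. The Euler number of its restriction to $\pi_1(\Sigma)$ is constant along the path. It starts at $\pm e(\Sigma)\ne0$ and ends at $0$. This contradiction proves (1).

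Now let $\pi$ be a cocompact lattice in a group $H$ as in (2). If it projects discretely to a factor $\PSL_2(\RR)$, then a finite index subgroup has a surface group as a direct factor, contradicting (1). Otherwise Weil's rigidity theorem \cite{Weil62} says that the conjugacy class of the inclusion is open in $\Hom(\pi,H)$. It is closed because $\pi$ is Zariski dense. This gives a component with no representation in $K$, contradicting Theorem~\ref{thm1}.

For the last statement, real quotients are excluded by (2) and Lemma~\ref{covers}. If $X/G$ is not a real quotient then $N=N^+$. By \eqref{plus}, $\pi_1(X/G)$ then has a subgroup of index at most two that is the fundamental group of a compact K\"ahler manifold. This is impossible for a closed real hyperbolic manifold of dimension at least three \cite{CT}.
\end{proof}

\section{A negatively curved real quotient}

We give the complex two-ball the metric with sectional curvatures in $[-4,-1]$. An antiholomorphic involution of the ball fixes a totally real plane $L$ of curvature $-1$. Multiplication by $J$ identifies the unit normal bundle of $L$ with its unit tangent bundle. On this bundle let $\sigma_1$ be the connection form, and let $\sigma_2,\sigma_3$ be the horizontal forms perpendicular and parallel to the unit vector. Then $d\sigma_i=\pm\sigma_j\wedge\sigma_k$ for $\{i,j,k\}=\{1,2,3\}$. The metrics
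\begin{equation}\label{warped}
dr^2+a(r)^2\sigma_1^2+b(r)^2\sigma_2^2+c(r)^2\sigma_3^2
\end{equation}
are invariant under all isometries of $L$, and under the involution, which turns each normal circle through half its length. The Jacobi equation shows that the ball metric is
\begin{equation}\label{ball}
(a,b,c)=(\sinh r,\cosh r,\cosh2r).
\end{equation}

\begin{lemma}\label{metric}
There is a negatively curved metric of the form \eqref{warped} with
\begin{equation}\label{core}
(a,b,c)=(2\sinh r,2\cosh r,2\cosh r)
\end{equation}
for small $r$, which for large $r$ equals \eqref{ball} evaluated at $r+\log2$.
\end{lemma}

\begin{proof}
First consider a metric $dr^2+v^2\eta^2+w^2g_\kappa$, where $g_\kappa$ is a surface metric of constant curvature $\kappa$ and $d\eta$ is its area form. Put
$$s=v/w^2,\qquad q=s\,(v'/v-w'/w).$$
Take an orthonormal frame with $e_0$ radial and $e_1$ vertical. The standard formulas, see for example \cite{Belegradek}, are
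$$K_{01}=-\frac{v''}v,\qquad K_{02}=K_{03}=-\frac{w''}w,$$
$$K_{12}=K_{13}=-\frac{v'w'}{vw}+\frac{s^2}4,\qquad K_{23}=\frac{\kappa-w'^2}{w^2}-\frac{3s^2}4.$$
A plane whose unit bivector has components $x_{ij}$ has curvature
$$\sum_{i<j}K_{ij}x_{ij}^2\pm q\,(2x_{01}x_{23}-x_{02}x_{31}-x_{03}x_{12}).$$
By the Pl\"ucker relation the bracket equals both $3x_{01}x_{23}$ and $-3(x_{02}x_{31}+x_{03}x_{12})$. So the curvature is negative if all $K_{ij}<0$ and
\begin{equation}\label{test}
9q^2<4\max(K_{01}K_{23},\,K_{02}K_{13}).
\end{equation}

For \eqref{core} we have $\kappa=-1$, $s\le1/4$ and $q\le1/2$. Also $K_{01}=K_{02}=-1$, $K_{13}\le-63/64$ and $K_{23}<0$. So this metric is negatively curved for all $r\ge0$. For large $r$ it is asymptotic to $(e^r,e^r,e^r)$.

Next take $a=b=e^r$, and put $\lambda=c'/c$ and $s=c/ab$. The curvature components of \eqref{warped} are polynomials in $a/bc$, $b/ac$, $c/ab$ and the first two derivatives of $\log a,\log b,\log c$. Here $a/bc=b/ac=1/c$. Replacing these two quantities by zero gives the formulas above with $\kappa=0$, $v=c$ and $w=e^r$:
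$$K_{01}=-\lambda^2-\lambda',\quad K_{02}=-1,\quad K_{13}=-\lambda+\frac{s^2}4,\quad K_{23}=-1-\frac{3s^2}4,\quad q=s(\lambda-1).$$
When $\lambda'=0$, these satisfy $K_{ij}<0$ and \eqref{test} on the compact set
$$\Omega=\{1\le\lambda\le2,\ s=0\}\cup\{\lambda=2,\ 0\le s\le2\}.$$
So the actual curvature is uniformly negative when $(\lambda,s)$ is close to $\Omega$ and both $\lambda'$ and $1/c$ are small.

Start at a large value of $r$ with $c=e^r$, so that $\lambda=1$ and $s$ is close to $0$. Note that $s'=(\lambda-2)s$. Raise $\lambda$ slowly to $2$, during which $s$ decreases. Then let $\lambda-2$ be a small and slowly varying bump, long enough to bring $s$ up to exactly $2$. From there on $(a,b,c)=(e^r,e^r,2e^{2r})$, which is asymptotic to \eqref{ball} at $r+\log2$.

At the two junctions the logarithms of the warping functions agree in $C^2$ up to an error that tends to zero as $r$ grows. Joining the three metrics by cutoff functions far enough out therefore keeps the curvature negative.
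\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The special unitary group of $|z_1|^2+|z_2|^2-\sqrt2|z_3|^2$ over $\ZZ[\sqrt2,\ii]$ is a cocompact lattice in $\mathrm{SU}(2,1)$. Its principal congruence subgroups of level $n\in\ZZ$ are normalized by complex conjugation. For large $n$ they give compact ball quotients $X$ of arbitrarily large injectivity radius, each with an antiholomorphic involution $\tau$ whose fixed surface $F$ is nonempty.

The preimage of $F$ in the ball is the union of the planes fixed by the antiholomorphic involutions in $\Gamma$. If two of these planes are at distance $d$, then the product of the two involutions is a nontrivial element of $\pi_1(X)$ that moves some point by at most $2d$. So for large $n$ the surface $F$ has an embedded collar as wide as we like.

Inside the collar we insert the metric of Lemma~\ref{metric}. It has cone angle $4\pi$ along $F$, and \eqref{core} shows that it descends to a smooth metric on $Y=X/\tau$. This metric is negatively curved, and $F$ is totally geodesic in it.

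The first claim in (1) follows from Theorem~\ref{thm1} and Lemma~\ref{covers}. Let $M$ be a closed oriented locally symmetric four-manifold of noncompact type. Its Euler class is a characteristic class of the flat bundle given by the action of $\pi_1(M)$ on the symmetric space. So it pulls back to zero under any map from a finite cover of $Y$. Since $e(M)>0$, such a map has degree zero.

If $\pi=\pi_1(Y)$ acted as in (2), it would be virtually compact special by Agol's theorem \cite{Agol}. Each component of $F$ gives a quasiconvex surface subgroup. By \cite{HW}, a finite index subgroup of $\pi$ would retract onto a finite index subgroup of it, which we may take orientable. This contradicts Theorem~\ref{thm3}.

For (3), suppose that $\pi$ is a discrete group of isometries of a rank one symmetric space $S$. It is not amenable, so it preserves no point at infinity and no geodesic. The map $\pi_1(X)\to\pi$ is onto, so there is a unique $\pi_1(X)$-equivariant harmonic map $f\colon\tX\to S$, see \cite{Corlette}. By uniqueness it is $\Gamma$-equivariant.

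Let $L$ be the plane fixed by $\gamma_0$. Since $f\circ\gamma_0=f$, the form $\psi$ vanishes on $JT_xL$ for $x\in L$. Hence the image of $\theta_x$ is the complexification of $\psi(T_xL)\subset\pp$. This subspace is abelian because $[\theta\wedge\theta]=0$, so it has dimension at most one. The $2\times2$ minors of $\theta$ are holomorphic and vanish on the totally real plane $L$. They therefore vanish identically, and $df$ has real rank at most two everywhere.

It follows that the induced map $X\to\pi\backslash S$ is zero on $H_4(X;\RR)$. However, this map is the composition of the degree two map $X\to Y$ with a map $Y\to\pi\backslash S$ that is an isomorphism on fundamental groups. Both $Y$ and $\pi\backslash S$ are aspherical, so the second map is a homotopy equivalence. This contradiction proves (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013), 1045-1087.

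\bibitem{Anderson} M. T. Anderson, \emph{Metrics of negative curvature on vector bundles}, Proc. Amer. Math. Soc. \textbf{99} (1987), 357-363.

\bibitem{Armstrong} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299-301.

\bibitem{BS} D. Baraglia, L. P. Schaposnik, \emph{Higgs bundles and $(A,B,A)$-branes}, Comm. Math. Phys. \textbf{331} (2014), 1271-1300.

\bibitem{Belegradek} I. Belegradek, \emph{Complex hyperbolic hyperplane complements}, Math. Ann. \textbf{353} (2012), 545-579.

\bibitem{BGH} I. Biswas, O. Garc\'ia-Prada, J. Hurtubise, \emph{Pseudo-real principal Higgs bundles on compact K\"ahler manifolds}, Ann. Inst. Fourier \textbf{64} (2014), 2527-2562.

\bibitem{CT} J. A. Carlson, D. Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69} (1989), 173-201.

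\bibitem{Corlette} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361-382.

\bibitem{ES} J. Eells, J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109-160.

\bibitem{EG} H. Esnault, M. Groechenig, \emph{Cohomologically rigid local systems and integrality}, Selecta Math. (N.S.) \textbf{24} (2018), 4279-4292.

\bibitem{GT} M. Gromov, W. Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. \textbf{89} (1987), 1-12.

\bibitem{HW} F. Haglund, D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551-1620.

\bibitem{Hitchin} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59-126.

\bibitem{Kollar} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177-215.

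\bibitem{Minemyer} B. Minemyer, \emph{Real hyperbolic hyperplane complements in the complex hyperbolic plane}, Adv. Math. \textbf{338} (2018), 1038-1076.

\bibitem{PS} A. Pettet, J. Souto, \emph{Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. \textbf{17} (2013), 2513-2593.

\bibitem{Richardson} R. W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1-35.

\bibitem{Sampson} J. H. Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. \textbf{49} (1986), 125-134.

\bibitem{Simpson88} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988), 867-918.

\bibitem{Simpson92} C. T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5-95.

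\bibitem{Spinaci} M. Spinaci, \emph{Deformations of twisted harmonic maps and variation of the energy}, Math. Z. \textbf{278} (2014), 617-648.

\bibitem{SS} A. I. Stipsicz, Z. Szab\'o, \emph{The real quotient of the Cartwright-Steger surface}, arXiv:2609.09207.

\bibitem{Sz} Z. Szab\'o, \emph{Simply connected quotients of fake quadrics}, arXiv:2611.09603.

\bibitem{Weil62} A. Weil, \emph{On discrete subgroups of Lie groups II}, Ann. of Math. (2) \textbf{75} (1962), 578-602.

\bibitem{Weil64} A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. (2) \textbf{80} (1964), 149-157.

\end{thebibliography}
\end{document}
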